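# Characterizing the heat baths that impose a thermodynamic speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much work is needed to change the potential of a particle within a given time, when the particle is coupled to a heat bath with memory. For memoryless friction, the dissipation is bounded below by a squared Wasserstein distance divided by the duration. We determine the memory kernels for which a bound of this kind exists.

The particle follows a generalized Langevin equation with an arbitrary continuous kernel whose spectral measure has no atoms. The only control is the potential. The answer depends on whether the thermal noise can be predicted from arbitrarily short time intervals.

If it cannot, every sufficiently short protocol conserves a certain combination of particle and bath coordinates. This bounds the entropy production by the cost of a Schrödinger bridge and gives the exact minimal work for a moving harmonic trap. If it can, as for harmonic chains and for Debye or exponential cutoffs, the minimal work equals the free-energy difference for all confining potentials considered and all durations. In such a bath, a bit can be erased arbitrarily fast at a cost arbitrarily close to Landauer's.

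## 1 Introduction

### 1.1 Dissipation, memory, and prediction

We give a necessary and sufficient condition on a linear heat bath under which the quasi-static work can be approached at every speed. Three notions are involved. Throughout, $k_BT=1$.

*Dissipation* is the price of finite speed. Consider a diffusion with friction coefficient $\gamma$ whose position law is driven from $\mu_0$ to $\rho$ in time $\tau$. Its entropy production satisfies
$$\Sigma\ \ge\ \frac\gamma\tau\, d_2(\mu_0,\rho)^2, \tag{1.1}$$
where $d_2$ is the quadratic Wasserstein distance [AGM+12]. This finite-time second law underlies the finite-time corrections to Landauer's principle [PEB20].

*Memory* appears when the bath is described as a mechanical system [FKM65, Zwa73]. The extension of (1.1) to this situation is among the open questions listed in [KKL+26, Sec. IV]. Existing results treat linear problems [LMGB24], or require a white-noise component or a restriction on the bath spectrum [FVS26]. We discuss them in Section 5.1.

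*Prediction*, in the sense of Kolmogorov and Krein, is the reconstruction of a stationary process from a piece of its trajectory [DM76]. For the controller, it decides how much of the bath can be reached through the particle in the time available.

### 1.2 Sketch of the control problem

A particle of mass $m>0$ moves on the line according to
$$\dot x_t=\frac{p_t}m,\qquad \dot p_t=-U_t'(x_t)-\int_0^tK(t-s)\dot x_s\,ds+\xi_t,\qquad 0\le t\le\tau. \tag{1.2}$$
Here $K(t)=\int e^{i\omega t}\nu(d\omega)$ is the memory kernel, and $\xi$ is a centered stationary Gaussian process with covariance $K$. A *protocol* is a Borel function $U'_t(x)$ such that, for some constant $C$,
$$|U_t'(0)|\le C,\qquad |U_t'(x)-U_t'(y)|\le C|x-y|. \tag{1.3}$$

The task is to replace a potential $V_0$ by a potential $V_1$. Let $H_i=p^2/2m+V_i(x)$, and let $\pi_i=\mathcal Z_i^{-1}e^{-H_i}$, with position marginal $\mu_i$. Put $\Delta F=\log(\mathcal Z_0/\mathcal Z_1)$. The initial point $(x_0,p_0)$ has law $\pi_0$ and is independent of $\xi$. The mean work is
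$$W=\mathbb E\big[H_1(x_\tau,p_\tau)-H_0(x_0,p_0)\big]+Q,\qquad Q=\mathbb E\int_0^\tau\dot x_t\Big(\int_0^tK(t-s)\dot x_s\,ds-\xi_t\Big)dt. \tag{1.4}$$
If $U$ interpolates smoothly between $V_0$ and $V_1$, this is the usual expression $\mathbb E\int\partial_tU_t(x_t)\,dt$. We write $W_{\min}(\tau)$ for the infimum of $W$ over all protocols.

Let $\varrho$ be the law of $(x_\tau,p_\tau)$, let $\rho$ be the law of $x_\tau$, and let $D$ denote relative entropy. The entropy production is
$$\Sigma=W-\Delta F-D(\varrho\,\|\,\pi_1).$$
It equals the heat $Q$ plus the change in the Shannon entropy of the particle.

**Example 1.1** (Running example, part 1). The Drude bath has $K(t)=\kappa e^{-|t|/\theta}$, spectral density $\kappa\theta/(\pi(1+\theta^2\omega^2))$, and static friction $\gamma=\kappa\theta$. We compare it with the *truncated* Drude bath, in which the frequencies $|\omega|>\Omega$ are removed. For large $\Omega$ the two kernels are uniformly close.

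### 1.3 The prediction property

**Definition 1.2.** The noise is *predictable* if, for every open interval $I$, each $\xi_t$ with $t\in\mathbb R$ lies in the closed linear span of $\{\xi_s:s\in I\}$.

If $\int e^{\varepsilon|\omega|}d\nu<\infty$ for some $\varepsilon>0$, then $\xi$ is analytic in mean square and hence predictable. This covers harmonic chains and the Debye, exponential and Gaussian cutoffs. If instead $\int\log\nu'(\omega)\,(1+\omega^2)^{-1}d\omega>-\infty$, then by Krein's theorem even the whole past fails to determine the future [DM76].

The quantitative version of this distinction is the number $a(\tau)\in(0,\infty]$ defined by
$$\frac1{a(\tau)}=\inf\Big\{\iint K(t-s)u(t)u(s)\,dt\,ds\ :\ u\in C_c^\infty(0,\tau),\ \int u=1\Big\}. \tag{1.5}$$
This is the least variance with which a constant force can be estimated against the noise in time $\tau$ [Gre50, DZ21]. The noise is predictable exactly when $a(\tau)=\infty$ for all $\tau>0$ (Lemma 2.1).

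**Example 1.3** (Running example, part 2). For the Drude bath, the measure $\delta_0+\delta_\tau+\theta^{-1}dt$ on $[0,\tau]$ has constant convolution $2\kappa$ with $K$ on that interval. Its normalization therefore attains the infimum in (1.5), and
$$a(\tau)=\frac1\kappa+\frac\tau{2\gamma}.$$
For the truncated bath, $a(\tau)=\infty$ for all $\tau$ and $\Omega$.

### 1.4 Minimal work, part 1: Unpredictable noise

Let $\mathcal N_a$ be the centered Gaussian law of variance $a$. Theorem 3.1 states that, whenever $a=a(\tau)$ is finite,
$$\Sigma\ \ge\ \frac1{2a}\,d_2(\mu_0*\mathcal N_a,\rho*\mathcal N_a)^2,\qquad W-\Delta F\ \ge\ D(\mu_0*\mathcal N_a\,\|\,\mu_1*\mathcal N_a).$$
Memory thus changes (1.1) in two ways: $\tau/\gamma$ becomes $2a(\tau)$, and the distributions are smoothed. For a moving harmonic trap the second bound is sharp for every kernel. For sums of exponentials, the smoothing can be done at a scale independent of $\tau$ (Theorem 3.3), and (1.1) is recovered as the memory time tends to zero.

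### 1.5 Minimal work, part 2: Predictable noise

The main result, Theorem 4.1, is a converse. If the noise is predictable, then
$$W_{\min}(\tau)=\Delta F\qquad\text{for all }V_0,\ V_1\text{ and all }\tau>0.$$
The bath and the coupling are fixed, and no measurement or feedback is used. The proof shows that a potential acting on the particle alone can reorganize as many bath oscillators as desired, in any time, while passing arbitrarily little energy to the others.

Together, the two parts characterize the baths that impose a speed limit (Theorem 4.7).

### 1.6 Outline of this paper

Section 2 describes the bath and its finite-dimensional approximations. Section 3 proves the lower bounds. Section 4 constructs nearly reversible protocols and draws the consequences for erasure. Section 5 discusses earlier work and the limits of the results. Three proofs are deferred to Appendix A.

**Key assumptions.**

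- $\nu$ is a nonzero, finite, symmetric measure on $\mathbb R$ without atoms.
- $V_0$ and $V_1$ have Lipschitz derivatives and satisfy $V_i(x)\ge x^2/C-C$ for some $C>0$.

**Notation.** We write $e_1,e_2$ for the standard basis of $\mathbb R^2$, and $v^\perp=(-v_2,v_1)$. The Gaussian law with mean $x$ and variance $a$ is $\mathcal N_a^x$.

## 2 The heat bath

### 2.1 Hilbert-space description

We represent the bath by a unitary group with Gaussian initial data, as in [JP98, MPZ24]. Let
$$\mathbf H=\{f\in L^2(\nu;\mathbb C):f(-\omega)=\overline{f(\omega)}\},$$
regarded as a real Hilbert space. Let $J$ be the skew-adjoint operator of multiplication by $i\omega$. Put $c=1$ and $c_t=e^{-tJ}c$. Then $\langle c_t,c_s\rangle=K(t-s)$, and the vectors $c_t$ span a dense subspace.

The thermal state is a centered Gaussian family $\langle f,\zeta\rangle$, $f\in\mathbf H$, whose covariance is the inner product. It is independent of $(x_0,p_0)$, and $\xi_t=\langle c_t,\zeta\rangle$. Although $\zeta\notin\mathbf H$, the pairing $\langle f,\zeta\rangle$ also makes sense for random $f$ in a fixed finite-dimensional subspace.

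For $u\in C_c^\infty(\mathbb R)$ put $f_u=\int u(t)c_t\,dt$. This is the Fourier transform of $u$, and $Jf_u=f_{\dot u}$. The double integral in (1.5) equals $\|f_u\|^2$. Hence, if $a(\tau)<\infty$, the Riesz theorem provides $h\in\mathbf H$ with
$$\|h\|^2=a(\tau),\qquad \langle h,c_t\rangle=1\quad\text{for }0\le t\le\tau. \tag{2.1}$$

Let $\mathbf H_I$ be the closed span of $\{c_t:t\in I\}$. Predictability means that $\mathbf H_I=\mathbf H$ for every open interval $I$.

**Lemma 2.1** (Krein's alternative). *If $\mathbf H_{(0,\tau)}\ne\mathbf H$, then $a(\tau)<\infty$. If $a(\tau)<\infty$, then $\mathbf H_{(0,\tau')}\neq\mathbf H$ for all $\tau'<\tau$.*

This is classical [DM76]. Appendix A.1 contains a proof.

### 2.2 Finite baths

Divide $[n^{-1/5},n^{1/5}]$ into $n$ equal intervals. Let $\mathbf E_n$ consist of those $f\in\mathbf H$ that are constant on each interval and vanish on the rest of the positive half-line. Let $P_n$ be the orthogonal projection onto $\mathbf E_n$.

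Since $\nu$ has no atoms, $P_n\to1$ strongly and $\mathbf H$ is infinite-dimensional. Thus $\dim\mathbf E_n=2N_n$, with $N_n\le n$ and $N_n\to\infty$.

On $\mathbf E_n$, the operator $J_n=P_nJP_n$ replaces $\omega$ by its $\nu$-mean over each interval. Therefore $\|J_n^{-1}\|\le n^{1/5}$ and $\|(J-J_n)P_n\|\le n^{-4/5}$. It follows that
$$e^{tJ_n}P_nf\to e^{tJ}f\quad\text{locally uniformly in }t, \tag{2.2}$$
and that
$$B_n:=(1-P_n)JJ_n^{-1}\quad\text{satisfies}\quad (N_n+1)\|B_n\|^2\to0. \tag{2.3}$$

## 3 Lower bounds on the dissipation

### 3.1 A conserved position

For probability measures $\rho,\lambda$ on $\mathbb R$, the Schrödinger bridge cost is
$$\mathcal S_a(\rho,\lambda)=\inf_\Pi D\big(\Pi\,\|\,\rho(dx)\mathcal N_a^x(dy)\big),$$
where $\Pi$ ranges over the couplings of $\rho$ and $\lambda$.

**Theorem 3.1.** *Every protocol satisfies $\Sigma\ge0$. If $a=a(\tau)<\infty$, then*
$$\Sigma\ \ge\ \mathcal S_a(\rho,\mu_0*\mathcal N_a)\ \ge\ \frac1{2a}\,d_2(\rho*\mathcal N_a,\mu_0*\mathcal N_a)^2 \tag{3.1}$$
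*and*
$$W-\Delta F\ \ge\ D(\mu_0*\mathcal N_a\,\|\,\mu_1*\mathcal N_a). \tag{3.2}$$

*Proof.* Apply the protocol to the finite system
$$\dot x^n=\frac{p^n}m,\qquad \dot p^n=-U_t'(x^n)+\langle P_nc,\zeta^n\rangle,\qquad \dot\zeta^n=J_n\zeta^n-\dot x^nP_nc,$$
started from $(x_0,p_0,P_n\zeta)$. Eliminating $\zeta^n$ gives (1.2), with $c_t$ replaced by $e^{-tJ_n}P_nc$ in the definitions of $K$ and $\xi$. By (2.2) and Gronwall's lemma, $(x^n,p^n)\to(x,p)$ in mean square, uniformly on $[0,\tau]$. The corresponding work $W_n$ therefore converges to $W$.

The heat of the finite system is the mean change of $\frac12\|\zeta^n\|^2$, and the flow preserves volume. Writing $\mathcal G_n$ for the standard Gaussian measure on $\mathbf E_n$, we obtain the familiar identity [KPV07]
$$W_n-\Delta F=D\big(\operatorname{law}(x^n_\tau,p^n_\tau,\zeta^n_\tau)\,\|\,\pi_1\otimes\mathcal G_n\big). \tag{3.3}$$
Projecting onto $(x,p)$ and using lower semicontinuity of $D$ gives $\Sigma\ge0$.

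Now take $h$ from (2.1), and set $Y_t^n=x^n_t+\langle e^{tJ_n}P_nh,\zeta^n_t\rangle$. Then
$$\dot Y^n_t=\dot x_t^n\big(1-\langle e^{tJ_n}P_nh,P_nc\rangle\big).$$
The bracket tends to zero uniformly, by (2.1) and (2.2). Hence $Y^n_\tau$ converges in mean square to $Y=x_0+\langle h,\zeta\rangle$. The law of $Y$ is $\mu_0*\mathcal N_a$, whatever the protocol.

Push both measures in (3.3) forward to the variables $(x,p,Y^n_\tau)$. The reference measure becomes $\pi_1(dx\,dp)\mathcal N^x_{a_n}(dy)$, where $a_n=\|P_nh\|^2\to a$. Joint lower semicontinuity yields
$$W-\Delta F\ \ge\ D\big(\operatorname{law}(x_\tau,p_\tau,Y)\,\|\,\pi_1(dx\,dp)\mathcal N_a^x(dy)\big).$$
Projection onto $y$ gives (3.2). The chain rule, followed by projection onto $(x,y)$, gives the first inequality in (3.1).

For the second inequality, apply Talagrand's bound $d_2(\lambda,\mathcal N_a^x)^2\le2aD(\lambda\|\mathcal N_a^x)$ [Tal96] conditionally on $x$, and use the joint convexity of $d_2^2$. ∎

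### 3.2 The moving trap

**Proposition 3.2.** *Let $V_0=\frac k2x^2$ and $V_1=\frac k2(x-L)^2$. Then*
$$W_{\min}(\tau)=\frac{L^2}{2\,(a(\tau)+1/k)}.$$

*Proof.* Here $\Delta F=0$, and the lower bound follows from Theorem 3.1.

For the upper bound, take $u$ as in (1.5) and $L'\in\mathbb R$. Put $\lambda_t=L'\int_0^tu$ and
$$U_t'(x)=k(x-\lambda_t)-m\ddot\lambda_t-\int_0^tK(t-s)\dot\lambda_s\,ds.$$
Then $x_t-\lambda_t$ solves (1.2) in the static potential $V_0$. This process is centered and requires no work. So the cross terms in (1.4) vanish, and
$$W=\tfrac k2(L-L')^2+\tfrac12L'^2\|f_u\|^2.$$
It remains to minimize over $u$ and $L'$. ∎

### 3.3 Baths with a finite-dimensional compression

Suppose that $K(t)=\sum_{j=1}^r\kappa_je^{-\lambda_j|t|}$ with $\kappa_j,\lambda_j>0$. The bath can then be realized so that its group compresses to $e^{-t\mathbb D}$, where $\mathbb D=\operatorname{diag}(\lambda_j)$. The compressed variables form an Ornstein–Uhlenbeck process [MPZ24]. Define
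$$\gamma=\int_0^\infty K(t)\,dt,\qquad a_0=\gamma^{-2}\int_0^\infty tK(t)\,dt.$$

**Theorem 3.3.** *For such kernels, every protocol satisfies*
$$\Sigma\ \ge\ \frac{d_2(\mu_0*\mathcal N_{a_0},\rho*\mathcal N_{a_0})^2}{\tau/\gamma+2a_0}.$$

*Proof.* Put $b=(\sqrt{\kappa_j})_j$. Equation (1.2) is equivalent in law to
$$dx=\frac pm\,dt,\qquad dp=(b\cdot z-U_t'(x))\,dt,\qquad dz=-\mathbb Dz\,dt-b\,dx+\sqrt{2\mathbb D}\,d\mathsf B,$$
where $\mathsf B$ is a Brownian motion and $z_0$ has the standard Gaussian law $\mathcal G$. The heat is $Q=-\mathbb E\int b\cdot z\,dx$.

Under mollification of $V_0$ and $U_t$ in $x$, the quantity $W-\Delta F$ and the claimed bound are continuous, and $D(\varrho\|\pi_1)$ is lower semicontinuous. We may therefore assume that all derivatives of these potentials of order at least two are bounded. The density of $(x,p,z)$ is $f_t=e^{t\operatorname{tr}\mathbb D}\,\mathbb E[f_0\circ\Phi_t^{-1}]$, where $\Phi_t$ is the stochastic flow. So $f_t$ is a Schwartz function whose logarithm grows at most quadratically. This justifies the integrations by parts below.

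Let $\psi=z+\nabla_z\log f_t$. The entropy of $f_t$ changes at the rate $\mathbb E[\nabla_z\log f_t\cdot\mathbb D\psi]$. By Itô's formula, $Q$ equals the mean change of $\frac12|z|^2$ plus $\int\mathbb E[z\cdot\mathbb D\psi]\,dt$. Adding the two gives
$$W-\Delta F=D(f_\tau\|\pi_1\otimes\mathcal G)+\int_0^\tau\mathbb E[\psi\cdot\mathbb D\psi]\,dt. \tag{3.4}$$

Set $h_0=\gamma^{-1}\mathbb D^{-1}b$ and $Y=x+h_0\cdot z$. Then
$$h_0\cdot b=1,\qquad |h_0|^2=a_0,\qquad h_0\cdot\mathbb Dh_0=1/\gamma.$$
The law $\lambda_t$ of $Y_t$ solves a continuity equation with velocity $-\mathbb E[h_0\cdot\mathbb D\psi\,|\,Y_t]$. By Cauchy–Schwarz and the Benamou–Brenier inequality [BB00], the integral in (3.4) is at least $\frac\gamma\tau d_2(\lambda_0,\lambda_\tau)^2$, where $\lambda_0=\mu_0*\mathcal N_{a_0}$.

As in the proof of Theorem 3.1, the first term in (3.4) is at least
$$D(\varrho\|\pi_1)+\frac1{2a_0}d_2(\lambda_\tau,\rho*\mathcal N_{a_0})^2.$$
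The triangle inequality and Cauchy–Schwarz complete the proof. ∎

## 4 Nearly reversible protocols

**Theorem 4.1.** *If the noise is predictable, then $W_{\min}(\tau)=\Delta F$ for all $\tau>0$ and all $V_0,V_1$. Along every minimizing sequence, $\Sigma\to0$ and $D(\varrho\|\pi_1)\to0$.*

By Theorem 3.1, it suffices to prove $W_{\min}(\tau)\le\Delta F$. We proceed in three steps.

1. Harmonic potentials let us choose which linear function of $(x,p)$ is coupled to the bath (Section 4.1).
2. Predictability turns this freedom into control of any finite bath $\mathbf E_n$ (Section 4.2).
3. Rearranging a large finite system costs little more than $\Delta F$ (Section 4.3).

### 4.1 Steering the coupling

A *coupling curve* is a map $\ell:\mathbb R\to\mathbb R^2$ that equals $e_1$ outside $[0,\tau]$ and is piecewise $C^1$ with finitely many jumps. The measure $d\ell$ includes any jumps at $0$ and $\tau$.

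Let $g_t(x)$ be a force satisfying (1.3). Consider the equation
$$\dot Z_t=\ell_t^\perp\Big(\xi_t-\int_{[0,t]}K(t-s)\,Z_s\cdot d\ell_s-g_t(\ell_t\cdot Z_t)\Big),\qquad Z_0=(x_0,p_0). \tag{4.1}$$
By Picard iteration, it has a unique mean-square continuous solution. Define
$$\mathcal W(\ell,g)=\mathbb E\Big[H_1(Z_\tau)-H_0(Z_0)+\frac12\Big\|\int c_t\,Z_t\cdot d\ell_t\Big\|^2-\int\xi_t\,Z_t\cdot d\ell_t\Big]. \tag{4.2}$$

**Lemma 4.2.** *If coupling curves $\ell^n$ have uniformly bounded variation and converge almost everywhere to a coupling curve $\ell$, then $\mathcal W(\ell^n,g)\to\mathcal W(\ell,g)$.*

The proof is in Appendix A.2.

**Lemma 4.3.** *For every coupling curve $\ell$ and every $g$, we have $W_{\min}(\tau)\le\mathcal W(\ell,g)$.*

*Proof.* We first consider curves that obey the area law
$$m\,\ell^\perp\cdot\dot\ell=1. \tag{4.3}$$
In polar coordinates $(r,\vartheta)$ this reads $mr^2\dot\vartheta=1$. Each later step follows from the previous one by Lemma 4.2.

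*Step 1: Smooth curves.* Suppose $\ell$ is smooth on $[0,\tau]$, obeys (4.3), and has $\ell=e_1$ and $m\dot\ell=e_2$ at both endpoints. Differentiating (4.3) gives $m\ddot\ell=-k(t)\ell$ for a smooth function $k$.

Put $x_t=\ell_t\cdot Z_t$ and $p_t=m\dot\ell_t\cdot Z_t$. Since $\ell\cdot\dot Z=0$, we have $\dot x_t\,dt=Z_t\cdot d\ell_t$. It follows that $(x,p)$ solves (1.2) with $U_t'(x)=k(t)x+g_t(x)$. Moreover, $(x,p)=Z$ at both endpoints. Thus $\mathcal W(\ell,g)$ is the work of a protocol.

*Step 2: Continuous, piecewise smooth curves obeying (4.3).* Approximate $r$ in $W^{1,1}$ by smooth positive functions that equal $1$ near the endpoints and have the same value of $\int r^{-2}$. Define $\vartheta$ by the area law.

*Step 3: Piecewise smooth curves obeying (4.3), with jumps.* Replace each jump by a transition on a window of length $\delta$. Let $r_-$ and $r_+$ be the radii at the ends of the window. On three equal subwindows, let $r$ go linearly from $r_-$ to a value $r_*$, stay at $r_*$, and go linearly to $r_+$. The area law gives the total angle
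$$\frac\delta{3m}\Big(\frac1{r_-r_*}+\frac1{r_*^2}+\frac1{r_*r_+}\Big).$$
For small $\delta$, we can choose $r_*\le\min r_\pm$ so that this angle lies in $[2\pi,4\pi)$ and has the required value modulo $2\pi$. The transition has variation at most $(2+4\pi)\max r_\pm$. Now let $\delta\to0$.

*Step 4: Step functions with nonzero values.* Subdivide each interval on which $\ell=v$ into short pieces. On each piece, use the circular arc that starts at $v$ and obeys (4.3). These curves converge uniformly as the pieces shrink. Their variation stays bounded, because the arcs have the fixed speed $1/(m|v|)$.

*Step 5: General curves.* Every coupling curve is an almost everywhere limit of nonvanishing step functions with uniformly bounded variation. ∎

### 4.2 From gates to Hamiltonian maps

We now assume that the noise is predictable. For $v\in\mathbb R^2$, $f\in\operatorname{Dom}J$ and a Lipschitz function $G$, define the *gate*
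$$\mathsf G(v,f,G):\ (Z,\eta)\mapsto\Big(Z+v^\perp\big(\langle f,\eta\rangle+G(v\cdot Z)\big),\ \ \eta-(v\cdot Z)Jf\Big).$$
Apply finitely many gates to
$$Z^{\rm in}=(x_0,p_0),\qquad \eta^{\rm in}=\zeta+x_0c.$$
Call the result $(Z^{\rm out},\eta^{\rm out})$, and let $x^{\rm out}$ be the first component of $Z^{\rm out}$. The random vector
$$\sigma=\eta^{\rm in}-\eta^{\rm out}+x^{\rm out}c_\tau-x_0c$$
lies in a fixed finite-dimensional subspace of $\mathbf H$.

**Lemma 4.4.** *For every finite sequence of gates,*
$$W_{\min}(\tau)\le\mathbb E\Big[H_1(Z^{\rm out})-H_0(Z^{\rm in})+\tfrac12\|\sigma\|^2-\langle\sigma,\zeta\rangle\Big]. \tag{4.4}$$

*Proof.* Assign to the gates consecutive disjoint intervals in $(0,\tau)$. Assume first that each gate has $f=f_u$, where $u\not\equiv0$ is supported in its own interval $I$. Set $\ell_t=u(t)v$ on $I$, and $\ell_t=0$ on the rest of $(0,\tau)$. Put
$$\eta_t=\zeta-\int_{[0,t]}c_s\,Z_s\cdot d\ell_s.$$
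The first two terms in the bracket of (4.1) then equal $\langle c_t,\eta_t\rangle$. The jump of $\ell$ at time $0$ produces $\eta^{\rm in}$.

On $I$, the quantity $y=v\cdot Z_t$ is constant. Hence $\eta$ changes across $I$ by $-yf_{\dot u}=-yJf$. If $\eta$ denotes its value at the start of $I$, the change of $Z$ is
$$v^\perp\Big(\langle f,\eta\rangle-b_uy-\int_Iu(t)\,g_t(u(t)y)\,dt\Big),\qquad b_u=\iint_{s<t}u(t)K(t-s)\dot u(s)\,ds\,dt.$$
Choose a subinterval $I'\subset I$ on which $|u|$ is bounded below. On $I'$ set
$$g_t(x)=-\frac{b_u\,x/u(t)+G(x/u(t))}{|I'|\,u(t)},$$
and set $g_t=0$ on the rest of $I$. Then (4.1) carries out exactly the gate $\mathsf G(v,f,G)$.

Including the final jump of $\ell$, we find $\int c_t\,Z_t\cdot d\ell_t=\sigma$ and $\int\xi_t\,Z_t\cdot d\ell_t=\langle\sigma,\zeta\rangle$. So (4.4) follows from Lemma 4.3 in this case.

For general gates, we claim that $\{f_u:u\in C_c^\infty(I)\}$ is dense in $\operatorname{Dom}J$ in the graph norm. Let $\chi$ be a narrow mollifier. Multiplication by $f_\chi$ is bounded from $\mathbf H$ to $\operatorname{Dom}J$ and maps $f_u$ to $f_{\chi*u}$. Moreover, $f_\chi f\to f$ in the graph norm as $\chi$ concentrates. By predictability, $f$ can be approximated in $\mathbf H$ by vectors $f_u$ with $u$ supported in the middle half of $I$. This proves the claim.

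Finally, the output is obtained by a finite Lipschitz recursion. Its data are $Z^{\rm in}$, the Gaussians $\langle f_j,\zeta\rangle$, and the numbers $\langle f_j,c\rangle$ and $\langle f_j,Jf_i\rangle$. The right-hand side of (4.4) is therefore continuous in the $f_j$ for the graph norm. ∎

Fix $n$ and write $P=P_n$. On $\mathbb R^2\times\mathbf E_n$, the operator $\mathbb J(v,f)=(v^\perp,-J_nf)$ is skew and invertible, so it defines a constant symplectic structure. Let $\operatorname{Ham}$ be the set of finite compositions of time-one maps of smooth, compactly supported Hamiltonians. Define
$$\mathcal H_0(Z,\eta)=H_0(Z)+\tfrac12\|\eta-xPc\|^2,\qquad \mathcal H_1(Z,\eta)=H_1(Z)+\tfrac12\|\eta-xPc_\tau\|^2,$$
where $x$ is the first component of $Z$. The vector $w=(Z^{\rm in},P\eta^{\rm in})$ has density proportional to $e^{-\mathcal H_0}$.

**Lemma 4.5.** *Let $\Psi\in\operatorname{Ham}$. Denote the position component of $\Psi(w)$ by $x'$, and the bath component of $\Psi(w)-w$ by $\delta\eta$. Then*
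$$W_{\min}(\tau)\le\mathbb E\big[\mathcal H_1(\Psi(w))-\mathcal H_0(w)\big]+\tfrac12\,\mathbb E\big\|(1-P)(x'c_\tau-x_0c)-B_n\delta\eta\big\|^2. \tag{4.5}$$

*Proof.* *Shears.* Let $q=(v,f)\in\mathbb R^2\times\mathbf E_n$ with $v\ne0$, and choose $v'$ with $v\cdot v'^\perp=1$. Using $\langle f,Jf\rangle=0$ and $v'\cdot v^\perp=-1$, one computes that
$$\mathsf G(v',-f,0)\circ\mathsf G(v,0,G)\circ\mathsf G(v',f,0)$$
is the map
$$(Z,\eta)\mapsto(Z,\eta)+G\big(v\cdot Z+\langle f,\eta\rangle\big)\,(v^\perp,-Jf).$$
On $(Z,P\eta)$ it acts as the shear $w\mapsto w+G(q\cdot w)\mathbb Jq$. It changes $(1-P)\eta$ by $B_n$ applied to the change of $P\eta$.

Let $\Psi$ be a finite product of shears with bounded Lipschitz functions $G$. Then
$$P\zeta-P\sigma=P\eta^{\rm out}-x'Pc_\tau,\qquad (1-P)\sigma=(1-P)(x'c_\tau-x_0c)-B_n\delta\eta.$$
By the first identity, the $\mathbf E_n$-component of $\sigma$ and the particle energies in (4.4) add up to the first term of (4.5). By the second, $(1-P)\sigma$ is a function of $w$. It is therefore independent of $(1-P)\zeta$, and $\mathbb E\langle(1-P)\sigma,\zeta\rangle=0$. This proves (4.5) for products of shears.

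*Approximation.* Let $A$ be a smooth, compactly supported Hamiltonian. Take Riemann sums of its Fourier integral, using nodes $q_l$ with nonzero $\mathbb R^2$-component. This gives finite sums
$$A_j(w)=\sum_l\operatorname{Re}\big(\beta_le^{iq_l\cdot w}\big)$$
such that $\nabla A_j\to\nabla A$ locally uniformly and $\sum_l|\beta_l||q_l|$ is bounded in $j$.

The flow of each summand consists of shears. By the Lie–Trotter formula and Gronwall's lemma, the time-one map of $A$ is a locally uniform limit of products of shears whose displacements are uniformly bounded. The same then holds for every $\Psi\in\operatorname{Ham}$. The integrands in (4.5) grow at most quadratically, so dominated convergence applies. ∎

### 4.3 Rearranging a large finite system

**Lemma 4.6.** *There are numbers $\varepsilon_N\to0$, depending only on $m,V_0,V_1$, such that*
$$\inf_{\Psi\in\operatorname{Ham}}\mathbb E\big[\mathcal H_1(\Psi(w))-\mathcal H_0(w)\big]\le\Delta F+\varepsilon_{N_n}.$$

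The proof, in Appendix A.3, sends energy shells of $\mathcal H_0$ to the shells of $\mathcal H_1$ that enclose the same volume.

*Proof of Theorem 4.1.* Choose $\Psi_n\in\operatorname{Ham}$ for which the first term in (4.5) is at most $\Delta F+o(1)$. Since $\Psi_n$ preserves volume, this term minus $\Delta F$ is the relative entropy of the law of $\Psi_n(w)$ with respect to the Gibbs measure of $\mathcal H_1$. That entropy is bounded in $n$.

The position marginal of this Gibbs measure is $\mu_1$, under which $e^{\varepsilon x^2}$ is integrable for small $\varepsilon$. The entropy inequality therefore bounds $\mathbb E\,x'^2$ uniformly in $n$.

Both $\mathbb E\,\mathcal H_0(w)$ and $\mathbb E\,\mathcal H_1(\Psi_n(w))$ are at most $N_n+O(1)$. Consequently $\mathbb E\|\delta\eta\|^2\le C(N_n+1)$, and the second term in (4.5) is at most
$$C\Big(\|(1-P_n)c\|^2+\|(1-P_n)c_\tau\|^2+(N_n+1)\|B_n\|^2\Big).$$
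This tends to zero by (2.3) and the strong convergence of $P_n$. Hence $W_{\min}(\tau)\le\Delta F$.

The last assertion follows because $W-\Delta F$ is the sum of the nonnegative terms $\Sigma$ and $D(\varrho\|\pi_1)$. ∎

### 4.4 The dichotomy and Landauer's principle

**Theorem 4.7.** *The following are equivalent.*

1. *The noise is predictable.*
2. *$W_{\min}(\tau)=\Delta F$ for all $\tau>0$ and all $V_0,V_1$.*
3. *For every $\tau>0$ there are $V_0,V_1$ with $\mu_0\ne\mu_1$ and $W_{\min}(\tau)=\Delta F$.*
4. *$a(\tau)=\infty$ for all $\tau>0$.*

*Proof.* Theorem 4.1 shows that 1 implies 2, and 2 clearly implies 3. Gaussian convolution is injective, so (3.2) shows that 3 implies 4. By Lemma 2.1 and stationarity, 4 implies 1. ∎

For erasure, let $V_0=V_1=V$ be even, for instance a double well. Fix $\varepsilon\in(0,\frac12)$ and put $s(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$. We call a protocol *erasing* if $\mathbb P(x_\tau\le0)\le\varepsilon$.

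**Corollary 4.8.** *Every erasing protocol satisfies*
$$W\ \ge\ \log2-s(\varepsilon)+\frac{(\mathbb Ex_\tau)^2}{2a(\tau)}.$$
*If the noise is predictable, the infimum of $W$ over erasing protocols is $\log2-s(\varepsilon)$ for every $\tau>0$.*

*Proof.* Projection onto the sign of $x$ gives $D(\varrho\|\pi_1)\ge\log2-s(\varepsilon)$. The distance $d_2$ dominates the difference of the means. The inequality therefore follows from Theorem 3.1.

For the second claim, let $\chi$ be a smoothed bounded step function, and let $\tilde\mu\propto e^{-V-\chi}$. We can choose $\chi$ so that $\tilde\mu(x\le0)<\varepsilon$ and $D(\tilde\mu\|\mu_0)$ is arbitrarily close to $\log2-s(\varepsilon)$.

Take a minimizing sequence from Theorem 4.1 for the change from $V$ to $V+\chi$. Along it, $\rho\to\tilde\mu$ in total variation, so the protocols are eventually erasing. Using $V$ as the final potential instead lowers the work by $\mathbb E\chi(x_\tau)$. The resulting work converges to $D(\tilde\mu\|\mu_0)$. ∎

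**Example 4.9** (Running example, part 3). In the Drude bath, moving a trap of stiffness $k$ over a distance $L$ costs
$$W_{\min}(\tau)=\frac{L^2}{\tau/\gamma+2/\kappa+2/k}.$$
As $\kappa\to\infty$ at fixed $\gamma$, this becomes the formula of [SS07]. Every other nontrivial change of potential also has a positive excess cost in every finite time. In the truncated bath, all these excess costs vanish, however large $\Omega$ is. Thus $W_{\min}$ is not continuous under uniform convergence of kernels.

## 5 Conclusion and discussion

The existence of a finite-time second law is decided by the part of the bath that the particle cannot reach. If such a part exists, it produces a conserved position, and the law of that position limits every protocol. If it does not exist at any time scale, the potential gives access to arbitrarily many thermal oscillators, and these suffice for a nearly reversible transformation.

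### 5.1 Relation with earlier work

The closest general results that we know are those of Funo, Van Vu and Saito [FVS26], obtained by Markovian embedding; see also [DK26]. Their Wasserstein speed limit concerns overdamped dynamics in which memory is added to an instantaneous friction. For (1.2) they bound currents, with a spectral prefactor that may be infinite. They also exhibit vanishing dissipation in a limit where the memory time diverges.

Our bounds require no instantaneous friction, and in Theorem 4.1 the kernel is fixed. The proof of Theorem 3.3 follows their combination of embedding and Benamou–Brenier, applied to $x+h_0\cdot z$ in place of $x$.

Loos et al. [LMGB24] reduce the moving harmonic trap with a general kernel to a quadratic problem of the form (1.5). Proposition 3.2 adds that no nonlinear potential does better. Dette and Zhigljavsky [DZ21] relate the finiteness of $a(\tau)$ to the moment problem.

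Fast heat exchange has been obtained for a harmonic oscillator in a phonon bath [VPC19], and by varying the coupling strength [PSMP20]. With unrestricted operations on a large reservoir, Landauer's bound can be approached [RW14], even in finite time [TBB+23]. Theorem 4.7 identifies the linear baths for which control of the particle's potential is enough.

Two finite-dimensional tools are borrowed. Generating Hamiltonian maps from shears appears in [BT22, KPS25]. Realizing permutations of cubes by Hamiltonian maps goes back to Katok [Kat73]; see also [UBQF25, KPS25].

### 5.2 Limits of the results

For unpredictable noise, we have determined the exact value of $W_{\min}$ only for the moving trap. For other potentials we have lower bounds.

Theorem 4.1 concerns an infimum, and its proof gives no bound on the forces. Imposing such a bound leads to a different problem, which we have not solved. We have also treated only one space dimension and continuous kernels.

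## A Delayed proofs

### A.1 Proof of Lemma 2.1

Suppose that $\mathbf H_{(0,\tau)}\ne\mathbf H$. By stationarity we may work on $I=(-\tau/2,\tau/2)$. The complex span of the functions $e^{-i\omega t}$, $t\in I$, is invariant under conjugation and is not dense in $L^2(\nu)$. It is therefore annihilated by some nonzero real-valued $k\in L^2(\nu)$.

For $u\in C_c^\infty(I)$, the function $f_u$ is entire. For nonreal $z$, the quotient $(f_u(\omega)-f_u(z))/(\omega-z)$ is the Fourier transform of an integrable function supported in $I$. Hence
$$f_u(z)\,C(z)=\int\frac{f_u(\omega)k(\omega)}{\omega-z}\,\nu(d\omega),\qquad\text{where}\quad C(z)=\int\frac{k(\omega)}{\omega-z}\,\nu(d\omega).$$
It follows that
$$|f_u(z)|\le\frac{\|f_u\|\,\|k\|}{|\operatorname{Im}z|\,|C(z)|}.$$

In each half-plane, $C$ is not identically zero and is a difference of Herglotz functions. So it is of bounded type, and $\log|C|$ is integrable over the unit disc. Averaging the subharmonic function $\log|f_u|$ over that disc gives $|f_u(0)|\le C'\|f_u\|$, with $C'$ independent of $u$. Since $f_u(0)=\int u$, we conclude that $a(\tau)<\infty$.

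Conversely, take $h$ as in (2.1) and let $0<s<\tau-\tau'$. The vector $e^{sJ}h-h$ is orthogonal to $\mathbf H_{(0,\tau')}$. It is nonzero because $\nu$ has no atoms. ∎

### A.2 Proof of Lemma 4.2

Let $\varphi$ be a continuous function with values in a Banach space. Then
$$\int_{[0,t]}\varphi\,d\ell^n\to\int_{[0,t]}\varphi\,d\ell$$
for almost every $t$ and for $t=\tau$. For $C^1$ functions this follows by integration by parts. The general case follows from the uniform bound on the variations.

Let $Z^n$ and $Z$ be the solutions of (4.1) for $\ell^n$ and $\ell$. Evaluate both right-hand sides on the fixed process $Z$. By dominated convergence, the time integral $r_n$ of the mean-square norm of their difference tends to zero. The quantity $\Delta_n(t)=\sup_{s\le t}\|Z_s^n-Z_s\|_{L^2(\mathbb P)}$ satisfies
$$\Delta_n(t)\le r_n+C\int_0^t\Delta_n(s)\,ds.$$
Hence $\Delta_n(\tau)\to0$, and $\mathbb EH_1(Z^n_\tau)\to\mathbb EH_1(Z_\tau)$.

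The remaining terms in (4.2) are integrals of the continuous functions $K(t-s)\,\mathbb E[Z^n_t\otimes Z^n_s]$ and $\mathbb E[\xi_tZ^n_t]$. These functions converge uniformly. The integrating measures $d\ell^n\otimes d\ell^n$ and $d\ell^n$ are bounded and converge weakly. ∎

### A.3 Proof of Lemma 4.6

Write $N=N_n$, and normalize $\min H_i=0$. The enclosed volumes are
$$\mathcal V_i(E)=|\{\mathcal H_i\le E\}|=C_N\int(E-H_i)_+^N\,dx\,dp.$$
Put $\Gamma=\mathcal V_1^{-1}\circ\mathcal V_0$. Since $H_1\le C(1+H_0)$ for some $C\ge1$, we have $\Gamma(E)\le C(1+E)$, uniformly in $N$.

*Step 1: Permutations of cubes.* Use linear Darboux coordinates. Two adjacent cubes of a grid have the form $S\times R$ and $S'\times R$, where $S,S'$ are adjacent squares in one symplectic plane.

Choose a smooth, centrally symmetric convex set that fills almost all of the rectangle $S\cup S'$. The square of its gauge function generates a flow whose orbits all have the same period. At half that period, the flow is the point reflection in the center. Rescale this Hamiltonian, and cut it off near the center, near the boundary of the convex set, and near $\partial R$. Its time-one map exchanges the two cubes up to arbitrarily small volume and fixes everything else.

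Adjacent transpositions generate all permutations. So every permutation of the grid cubes in a large cube is realized by an element of $\operatorname{Ham}$ supported in that cube, up to arbitrarily small volume.

*Step 2: Matching the shells.* Take a cube $\mathcal Q$ of side $O(\sqrt M)$ that contains $\{\mathcal H_0\le M\}$ and $\{\mathcal H_1\le\Gamma(M)\}$. Divide it into cubes on which both Hamiltonians oscillate by at most $\delta<\frac12$. Order these cubes once by the central value of $\mathcal H_0$ and once by that of $\mathcal H_1$, and match the two orders.

Counting volumes shows that the resulting map satisfies
$$\mathcal H_1\circ\Psi\le\Gamma(\mathcal H_0+2\delta)+2\delta\qquad\text{on }\{\mathcal H_0\le M-1\},$$
outside a set of arbitrarily small volume. On the rest of $\mathcal Q$ we have $\mathcal H_1\circ\Psi=O(M)$, and outside $\mathcal Q$ the map is the identity. The probability that $\mathcal H_0(w)>M-1$ decays exponentially in $M$. Letting $\delta\to0$ and then $M\to\infty$, we bound the infimum in the lemma by
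$$\mathbb E\big[\Gamma(\mathcal H_0(w))-\mathcal H_0(w)\big].$$

*Step 3: Large $N$.* By dominated convergence, $\int(1-H_i/E)_+^N\,dx\,dp\to\mathcal Z_i$, uniformly for $|E-N|\le2N^{2/3}$. Fix $b>\Delta F$. Uniformly for $|E-N|\le N^{2/3}$, we obtain
$$\frac{\mathcal V_1(E+b)}{\mathcal V_0(E)}\to e^b\,\frac{\mathcal Z_1}{\mathcal Z_0}>1.$$
So $\Gamma(E)\le E+b$ on this window for large $N$.

The variable $\mathcal H_0(w)$ is the sum of $H_0(x_0,p_0)$ and an independent Gamma variable of shape $N$. It leaves the window with a probability that decays faster than any power of $N$. Since $\Gamma(E)\le C(1+E)$, Cauchy–Schwarz shows that this event contributes $o(1)$. Thus
$$\limsup_{N\to\infty}\mathbb E\big[\Gamma(\mathcal H_0(w))-\mathcal H_0(w)\big]\le\Delta F.$$
The expectation depends only on $N,m,V_0,V_1$, as required. ∎

## References

[AGM+12] E. Aurell, K. Gawędzki, C. Mejía-Monasterio, R. Mohayaee, P. Muratore-Ginanneschi. Refined second law of thermodynamics for fast random processes. *J. Stat. Phys.* 147 (2012), 487–505.

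[BB00] J.-D. Benamou, Y. Brenier. A computational fluid mechanics solution to the Monge–Kantorovich mass transfer problem. *Numer. Math.* 84 (2000), 375–393.

[BT22] P. Berger, D. Turaev. Generators of groups of Hamiltonian maps. Preprint, 2022.

[DK26] A. Dechant, K. Kanazawa. Markovian thermodynamics of non-Markovian Langevin equations. arXiv:2604.25095.

[DM76] H. Dym, H. P. McKean. *Gaussian Processes, Function Theory, and the Inverse Spectral Problem.* Academic Press, 1976.

[DZ21] H. Dette, A. Zhigljavsky. Reproducing kernel Hilbert spaces, polynomials and the classical moment problems. arXiv:2101.11968.

[FKM65] G. W. Ford, M. Kac, P. Mazur. Statistical mechanics of assemblies of coupled oscillators. *J. Math. Phys.* 6 (1965), 504–515.

[FVS26] K. Funo, T. Van Vu, K. Saito. Hierarchy of entropy production and thermodynamic trade-off relations in non-Markovian systems. arXiv:2604.25245.

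[Gre50] U. Grenander. Stochastic processes and statistical inference. *Ark. Mat.* 1 (1950), 195–277.

[JP98] V. Jakšić, C.-A. Pillet. Ergodic properties of classical dissipative systems I. *Acta Math.* 181 (1998), 245–282.

[Kat73] A. Katok. Ergodic perturbations of degenerate integrable Hamiltonian systems. *Math. USSR Izv.* 7 (1973), 535–571.

[KKL+26] J. Korbel, A. Kolchinsky, S. A. M. Loos, G. Manzano, R. Garcia-Millan, O. Movilla Miangolarra, É. Roldán. Quo vadis, stochastic thermodynamics? arXiv:2604.26601.

[KPS25] B. Kazandjian, E. Pozzoli, M. Sigalotti. Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations. arXiv:2509.24960.

[KPV07] R. Kawai, J. M. R. Parrondo, C. Van den Broeck. Dissipation: the phase-space perspective. *Phys. Rev. Lett.* 98 (2007), 080602.

[LMGB24] S. A. M. Loos, S. Monter, F. Ginot, C. Bechinger. Universal symmetry of optimal control at the microscale. *Phys. Rev. X* 14 (2024), 021032.

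[MPZ24] A. Mielke, M. A. Peletier, J. Zimmer. Deriving a GENERIC system from a Hamiltonian system. arXiv preprint, 2024.

[PEB20] K. Proesmans, J. Ehrich, J. Bechhoefer. Finite-time Landauer principle. *Phys. Rev. Lett.* 125 (2020), 100602.

[PSMP20] N. Pancotti, M. Scandi, M. T. Mitchison, M. Perarnau-Llobet. Speed-ups to isothermality: enhanced quantum thermal machines through control of the system-bath coupling. arXiv:1911.12437.

[RW14] D. Reeb, M. M. Wolf. An improved Landauer principle with finite-size corrections. *New J. Phys.* 16 (2014), 103011.

[SS07] T. Schmiedl, U. Seifert. Optimal finite-time processes in stochastic thermodynamics. *Phys. Rev. Lett.* 98 (2007), 108301.

[Tal96] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6 (1996), 587–600.

[TBB+23] P. Taranto et al. Landauer versus Nernst: what is the true cost of cooling a quantum system? *PRX Quantum* 4 (2023), 010332.

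[UBQF25] M. Updike, N. Bohlsen, H. Qin, N. Fisch. On minimizing phase space energies. arXiv:2503.07965.

[VPC19] T. Villazon, A. Polkovnikov, A. Chandran. Swift heat transfer by fast-forward driving in open quantum systems. arXiv:1902.05964.

[Zwa73] R. Zwanzig. Nonlinear generalized Langevin equations. *J. Stat. Phys.* 9 (1973), 215–220.
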